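# From cube-root to square-root asymptotics under multiplicative censoring

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Vardi's multiplicative censoring model, a lifetime distribution $G$ is estimated from $m$ exact observations and $n$ observations that have been multiplied by independent uniform variables. With $k=m+n$, the nonparametric maximum likelihood estimator is known to converge at rate $k^{1/2}$ when $m/k$ has a positive limit, and at rate $k^{1/3}$ when $m=0$. We determine its pointwise rate and limit law whenever $m/k\to0$. A transition occurs at $m\asymp k^{1/3}$. Below it, the limit is Chernoff's distribution. Above it, the estimator is asymptotically normal and efficient at rate $(mk)^{1/4}$, which is faster than either sample allows on its own. At the transition we find a new family of laws, generated by a concave majorant of Brownian motion whose curvature is governed by a Poisson process. The rate is minimax throughout. We also obtain the limit law of kernel density estimators, whose optimal rate changes at $m\asymp k^{5/7}$. We end by extending the results to prevalent cohort studies with short follow-up.

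## 1. Introduction

The multiplicative censoring model of Vardi [15] has two independent samples. The first, $X_1,\dots,X_m$, comes from a lifetime distribution $G$. The second consists of products $Y_j=U_jZ_j$, $j=1,\dots,n$, where $Z_j\sim G$ and $U_j$ is an independent standard uniform variable. The $Y_j$ have the decreasing density $f(y)=\int_{z>y}z^{-1}\,dG(z)$, and the likelihood is

$$\prod_{i=1}^m G(\{X_i\})\prod_{j=1}^n\int_{z\ge Y_j}z^{-1}\,dG(z).\tag{1.1}$$

We write $k=m+n$ and denote the nonparametric maximum likelihood estimator (NPMLE) by $\hat G$. The same likelihood arises in exponential deconvolution, in renewal processes and in prevalent cohort studies [2, 15].

Two asymptotic theories are available. When $m/k$ has a positive limit, Vardi and Zhang [16] proved that $\sqrt k(\hat G-G)$ has a Gaussian limit and that $\hat G$ is efficient. Bickel and Ritov [4] and van der Vaart [12] treated more general combinations of direct and indirect samples. When $m=0$, the problem is Grenander's. The rate is then $k^{1/3}$ and the limit is Chernoff's distribution [5, 10].

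Asgharian, Carone and Fakoor [1] developed strong approximations and kernel density estimation in the first of these settings. In their closing remarks they raise the case $m/k\to0$ and the leap between the two theories. The extension they sketch has an error bound of order at least $k^{-1/4}(k/m)^4$. This tends to zero only when $m\gg k^{15/16}$, and they do not identify a rate or a limit law for $\hat G$.

We settle the pointwise problem over the whole missing range. At a point $t_0$ near which $G$ has a positive continuous density, the picture is as follows.

| Uncensored sample size | Order of $\hat G(t_0)-G(t_0)$ | Limit law |
|---|---|---|
| $m\ll k^{1/3}$ | $k^{-1/3}$ | Chernoff |
| $m\sim \text{const}\cdot k^{1/3}$ | $k^{-1/3}$ | the family $H_\nu$ of Theorem 1 |
| $k^{1/3}\ll m\ll k$ | $(mk)^{-1/4}$ | normal, efficient |
| $m\asymp k$ (known [16]) | $k^{-1/2}$ | normal, efficient |

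In the third range the two samples together give a better rate than either one. If $m=k^{2/3}$, for example, each sample alone gives an error of order $k^{-1/3}$, while the NPMLE has an error of order $k^{-5/12}$. It achieves this with no tuning parameter.

Transitions away from Chernoff's law have been found for current status data on a grid by Tang, Banerjee and Kosorok [11], and for monotone binary regression with weak signals by Kieffer and Rohde [7]. There the estimator is an isotonic regression in every regime. Here it has no such representation, and the operator inverted in [1, 16] degenerates as $m/k\to0$. We instead write the likelihood equations as a pair of first-order equations with a saddle structure. Any large local error must then grow in one of the two directions of time, until it contradicts a crude global bound. This gives tightness in all regimes at once, and uniqueness for the limiting equations identifies the limit laws.

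Section 2 sets up the equations. Section 3 treats the NPMLE, Section 4 the kernel density estimators and Section 5 the lower bounds. Section 6 concerns length-biased sampling, and Section 7 contains closing remarks. All proofs are in the Appendix.

## 2. Preliminaries

We use the following assumptions.

**(A1)** $G$ is continuous on $(0,\infty)$ and has a positive continuous density $g$ on an open interval containing $t_0>0$.

**(A2)** $k\to\infty$ and $m/k\to0$. The value $m=0$ is allowed.

Fix a compact interval $I$ inside this open interval, with $t_0$ in its interior. Let $\mu(dz)=z^{-1}dG(z)$, so that $f(t)=\mu(t,\infty)$, and put

$$F(t)=\int_0^tf,\qquad \Lambda=-\log f,\qquad \lambda(t)=\Lambda'(t)=\frac{g(t)}{tf(t)}\quad(t\in I).$$

Then $G(t)=F(t)-tf(t)$. A subscript $0$ denotes evaluation at $t_0$, and a hat denotes the quantity computed from $\hat G$. The NPMLE exists, is unique and is supported on the observations [15]. We write $\|\cdot\|$ for the supremum norm, $\operatorname{osc}_J$ for oscillation over $J$, and $\leadsto$ for weak convergence.

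Let $N_X$ and $N_Y$ be the counting processes of the two samples, and let $N=N_X+N_Y$. With $w(t)=mt/k$ and $\rho(t)=tf(t)$,

$$E\,dN_X=kw\,d\mu,\qquad EN=k(F-wf),\qquad kwf=m\rho\ \text{ on }I.\tag{2.1}$$

This notation will let the same proofs cover Section 6.

**Lemma 1.** *Let $D(t)=kt-\int_{(0,t]}dN_Y(y)/\hat f(y-)$ and $R=k\hat F-N$. Then*

$$D\ge0,\qquad D\,d\hat\mu=dN_X,\qquad R=\hat fD.$$

*On $\{\hat f>0\}$ there is a function $\theta$ with values in $[0,1]$ such that $(R+\theta)\,d\hat\Lambda=dN_X$.*

The identity $D\,d\hat\mu=dN_X$ is the score equation of [1, 16]. The inequality $D\ge0$ distinguishes the NPMLE among its solutions.

Define two noise processes, the second on $I$ and up to an additive constant, by

$$\xi=N-EN,\qquad d\zeta=\rho^{-1}\,d(N_X-EN_X).$$

Define also the errors

$$u=\hat f-f,\qquad \ell=\Lambda-\hat\Lambda,\qquad V=R-kwf=k(\hat F-F)-\xi .$$

If $\hat f>0$ on $I$, then $u=f(e^\ell-1)$ there, and Lemma 1 gives the exact equations

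$$dV=ku\,dt-d\xi,\tag{2.2}$$

$$\Big(m+\frac{V+\theta}{\rho}\Big)d\hat\Lambda=m\,d\Lambda+d\zeta,\quad\text{that is,}\quad m\,d\ell=\frac{V+\theta}{\rho}\,d\hat\Lambda-d\zeta.\tag{2.3}$$

The error of the NPMLE is

$$\hat G(t)-G(t)=k^{-1}\{V(t)+\xi(t)\}-t\,u(t).\tag{2.4}$$

## 3. Local behavior of the NPMLE

### 3.1. Rate of convergence

The relevant scales for time, for $V$ and for $u$ are

$$h=\max\{k^{-1/3},(m/k)^{1/2}\},\qquad \sigma=(kh)^{1/2},\qquad r=(kh)^{-1/2}=\min\{k^{-1/3},(mk)^{-1/4}\}.$$

We begin with two crude global bounds. For $m>0$, let $d\tilde\mu=dN_X/(kw)$ and $\tilde G(t)=\int_{(0,t]}z\,d\tilde\mu(z)$. In the present model, $\tilde G$ is the empirical distribution function of the $X_i$.

**Lemma 2.** *Almost surely:*

(a) $\|\hat F-F\|\le\|N/k-F\|+2\{N_X(\infty)/k\}^{1/2}$;

(b) *if $m>0$, then* $\|\hat F-F\|\le\|\xi\|/k+4\|\tilde G-G\|$.

These are in the spirit of Marshall's inequality [8]. The next lemma is deterministic and is the main tool. It is reminiscent of doubling arguments for elliptic equations [9]. Choose $c\in(0,1]$ such that $f$, $\lambda$ and $\rho$ take values in $[c,1/c]$ on $I$, and set $A=12c^{-3/2}$ and $\varepsilon=c^2/(12A)$.

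**Lemma 3.** *Suppose that $\hat f>0$ on $I$. Let $y\ge4$ and $L=A\{(m+y)/k\}^{1/2}$, and suppose that $L\le1$ and $J=[t-L,t+L]\subset I$. If*

$$|V(t)|\ge y,\qquad \operatorname{osc}_J\xi\le y/4,\qquad\operatorname{osc}_J\zeta\le\varepsilon yL,$$

*then $\max\{|V(t-L)|,|V(t+L)|\}\ge2y$.*

Iterating Lemma 3 yields local moment bounds.

**Lemma 4.** *Suppose that (A1) and (A2) hold, and let $I_0$ be a compact subinterval of the interior of $I$. There are events $\Omega_k$ with $P(\Omega_k)\to1$ and a constant $C$ such that, for all large $k$,*

$$\sup_{t\in I_0}E\Big[1_{\Omega_k}\sup_{|s-t|\le h}\Big\{\frac{V(s)^2}{\sigma^2}+\frac{u(s)^2}{r^2}\Big\}\Big]\le C.$$

Both $\sigma/k$ and $k^{-1/2}$ are $o(r)$. Hence (2.4) gives, uniformly on windows of length $O(h)$ around $t_0$,

$$\hat G-G=-t_0f_0\,\ell+o_p(r)=O_p(r).\tag{3.1}$$

### 3.2. Limit distributions

Let $W$ be a two-sided standard Brownian motion, and let $\Pi$ be an independent Poisson process on $\mathbb R$ with rate $\nu\ge0$. Consider a continuous process $\mathsf R\ge0$ and a nondecreasing right-continuous process $\mathsf M$ such that

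$$\mathsf R(z)=\mathsf R(0)+\int_0^z\{x-\mathsf M(x)\}\,dx-W(z),\qquad \mathsf R\,d\mathsf M=d\Pi.\tag{3.2}$$

We call $(\mathsf R,\mathsf M)$ a *tight solution* if, in addition, $\{\mathsf R(z):z\in\mathbb R\}$ is bounded in probability.

Equation (3.2) describes a concave majorant of $W(z)-z^2/2$ with slope $-\mathsf M$ and gap $\mathsf R$. At each Poisson point, the slope drops by the reciprocal of the gap. Elsewhere, it can drop only where the gap vanishes.

**Theorem 1.** *For every $\nu\ge0$, equation (3.2) has a tight solution. It is almost surely unique and is a measurable function of $(W,\Pi)$. Let $\mathsf L_\nu(z)=z-\mathsf M(z)$, and let $H_\nu$ be the distribution function of $\mathsf L_\nu(0)$.*

(a) *$\mathsf L_\nu$ is stationary, and $H_\nu$ is continuous and symmetric.*

(b) *$H_0$ is the law of $2^{2/3}\arg\max_z\{W(z)-z^2\}$.*

(c) *The map $\nu\mapsto H_\nu$ is weakly continuous on $[0,\infty)$, and $\sqrt2\,\nu^{1/4}\mathsf L_\nu(0)\leadsto N(0,1)$ as $\nu\to\infty$.*

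Define

$$s_k=\Big(\frac{t_0^2f_0g_0}{k}\Big)^{1/3},\qquad \nu_k=ms_k,\qquad \gamma_k^2=\frac{t_0}{2}\Big(\frac{f_0g_0}{mk}\Big)^{1/2},\qquad h_*=t_0\Big(\frac{mf_0}{kg_0}\Big)^{1/2}.$$

Note that $\gamma_k^2=s_k^2/(2\sqrt{\nu_k})$. Our main result is the following.

**Theorem 2.** *Suppose that (A1) and (A2) hold.*

(a) *If $\nu_k\to\nu\in[0,\infty)$, then $\{\hat G(t_0)-G(t_0)\}/s_k\leadsto H_\nu$.*

(b) *If $\nu_k\to\infty$, then $\{\hat G(t_0)-G(t_0)\}/\gamma_k\leadsto N(0,1)$. Moreover, $z\mapsto(\hat G-G)(t_0+h_*z)/\gamma_k$ converges weakly, for uniform convergence on compact sets, to the centered Gaussian process with covariance $e^{-|z-z'|}$.*

(c) *With no condition on $\nu_k$,*

$$\sup_x\big|P\{\hat G(t_0)-G(t_0)\le s_kx\}-H_{\nu_k}(x)\big|\to0.$$

As in [11], the family at the transition allows inference without deciding which regime applies.

**Corollary 1.** *Suppose that (A1) and (A2) hold. Let $\hat g_0$ be a consistent estimator of $g_0$, and put $\hat s=\{t_0^2\hat f(t_0)\hat g_0/k\}^{1/3}$. Then $H_{m\hat s}\big(\{\hat G(t_0)-G(t_0)\}/\hat s\big)$ is asymptotically uniform on $(0,1)$.*

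Inverting this pivot gives confidence intervals for $G(t_0)$. The next section supplies a suitable $\hat g_0$.

## 4. Asymptotic behavior of kernel density estimators

For a kernel $K$ and a bandwidth $b=b_k$, write $K_b=b^{-1}K(\cdot/b)$ and

$$\hat g(t_0)=\int K_b(t_0-t)\,d\hat G(t),\qquad \bar g(t_0)=\int K_b(t_0-t)\,dG(t).$$

We assume the following.

**(K1)** $K$ is absolutely continuous on $\mathbb R$ and supported on $[-1,1]$, $\int K=1$, and $K'$ has bounded variation.

**(B1)** $b\to0$ and $mb+kb^3\to\infty$.

Let $K^\star(\omega)=\int e^{i\omega z}K(z)\,dz$.

**Theorem 3.** *Suppose that (A1), (A2), (K1) and (B1) hold. Then $\{\hat g(t_0)-\bar g(t_0)\}/\tau_k\leadsto N(0,1)$, where*

$$\tau_k^2=\frac1{2\pi}\int|K^\star(b\omega)|^2\Big\{\frac m{g_0}+\frac{k}{t_0^2f_0\,\omega^2}\Big\}^{-1}d\omega\ \asymp\ \frac1{mb+kb^3}.$$

Thus the information in the two samples adds frequency by frequency. Dominated convergence and Parseval's identity give

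$$\tau_k^2\sim\frac{g_0\int K^2}{mb}\quad\text{if }b/h_*\to0,\qquad\tau_k^2\sim\frac{t_0^2f_0\int K'^2}{kb^3}\quad\text{if }h_*/b\to0.\tag{4.1}$$

The first expression corresponds to the variance term found in [1]. The second is the variance of a derivative estimator based on the censored sample alone. For smoothing of the Grenander estimator itself, see [13].

If $g$ is twice continuously differentiable near $t_0$ and $\int zK(z)\,dz=0$, then $\bar g(t_0)-g_0=O(b^2)$. The choice $b=\min(m^{-1/5},k^{-1/7})$ then gives

$$\hat g(t_0)-g_0=O_p\{\min(m^{-2/5},k^{-2/7})\}.\tag{4.2}$$

The uncensored observations therefore improve the rate for $G$ once $m\gg k^{1/3}$. They improve the rate for $g$ only once $m\gg k^{5/7}$.

## 5. Lower bounds and efficiency

Let $\mathcal G_\eta$ be the set of distribution functions $G_1$ that agree with $G$ outside $I$ and have a continuous density $g_1$ on $I$ with $|g_1/g-1|\le\eta$. Infima below are over all estimators $T$.

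**Theorem 4.** *Suppose that (A1) and (A2) hold, and let $\eta\in(0,1/2]$.*

(a) *There is $c_1>0$ such that*

$$\liminf_k\inf_T\sup_{G_1\in\mathcal G_\eta}P_{G_1}\{|T-G_1(t_0)|\ge c_1r\}\ge1/4.$$

(b) *Suppose that $\nu_k\to\infty$. Let $\mathcal W$ be bounded, continuous and nondecreasing on $[0,\infty)$, and let $Z\sim N(0,1)$. Then*

$$\liminf_k\inf_T\sup_{G_1\in\mathcal G_\eta}E_{G_1}\mathcal W\Big(\frac{|T-G_1(t_0)|}{\gamma_k}\Big)\ge E\mathcal W(|Z|),$$

$$\lim_{\eta\downarrow0}\limsup_k\sup_{G_1\in\mathcal G_\eta}E_{G_1}\mathcal W\Big(\frac{|\hat G(t_0)-G_1(t_0)|}{\gamma_k}\Big)=E\mathcal W(|Z|).$$

(c) *Suppose that $g$ is twice continuously differentiable on $I$. Then (a) holds with $g_1(t_0)$ in place of $G_1(t_0)$ and $\min(m^{-2/5},k^{-2/7})$ in place of $r$, even if $\mathcal G_\eta$ is restricted by $\sup_I|g_1''-g''|\le\eta$.*

The rates (3.1) and (4.2) thus cannot be improved. Above the transition, the NPMLE also attains the optimal constant.

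## 6. Length-biased sampling with right-censoring

Consider $k$ independent prevalent cases under stationary incidence, each followed for $\delta$ units of time. A case has lifetime $Z\sim G$ and current age $UZ$. Its failure is observed if $Z\le UZ+\delta$, and otherwise it is censored at $UZ+\delta$. The likelihood is proportional to (1.1); see [2].

Uncensored and censored lifetimes have intensities $k(t\wedge\delta)\,d\mu(t)$ and $kf(t)1\{t>\delta\}\,dt$. Hence, for $\delta<\min I$, (2.1) holds with

$$w(t)=t\wedge\delta,\qquad m=k\delta/t_0,\qquad\rho=t_0f.\tag{6.1}$$

Here $m$ is a scale parameter rather than a count, and (A2) says that $\delta\to0$.

**Theorem 5.** *Suppose that $\int z\,dG(z)<\infty$. With the definitions (6.1), Lemmas 1–4, Theorems 2–4 and Corollary 1 hold under this sampling scheme.*

The transition therefore occurs at a follow-up of order $k^{-2/3}$. Beyond it, the error is of order $k^{-1/2}\delta^{-1/4}$.

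The usual target in such studies is the unbiased survival function $S_U=f/f(0)$. Its hazard rate is $\lambda$ and its mean is $\mu_U=1/f(0)$. With no follow-up one has the current duration design [6], in which the NPMLE $\hat S_U=\hat f/\hat f(0)$ is inconsistent because the Grenander estimator is inconsistent at zero [17]. A very short follow-up removes this defect.

**Theorem 6.** *Suppose that (A1) holds, that $\int z\,dG(z)<\infty$ and $f(0)<\infty$, and that $S_U$ has a positive continuous hazard rate $\lambda$ on some interval $[0,t_1]$. If $k^{2/3}\delta\to\infty$ and $\delta\log^2k\to0$, then*

$$k^{1/2}\delta^{1/4}\{\hat S_U(t_0)-S_U(t_0)\}\leadsto N\Big(0,\ \mu_US_U(t_0)^2\Big\{\sqrt{\lambda(0)}+\frac{\sqrt{\lambda(t_0)}}{2S_U(t_0)}\Big\}\Big).$$

## 7. Closing remarks

(1) The results of [1] apply to general solutions of the score equation, whereas ours concern the NPMLE. Some restriction is necessary. When $m=0$, a point mass at the largest observation solves the score equation.

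(2) We have no closed form for $H_\nu$ when $0<\nu<\infty$. By Theorem 2(a), it can be approximated by computing $\hat G$ from data simulated under any convenient $G$. For bounded $\nu_k$ we prove optimality of the rate only.

(3) Current status data supplemented by a few exact failure times lead to similar likelihood equations. We expect the same family $H_\nu$ to appear there, but have not proved this.

## Appendix: Proofs of main results

We treat both sampling schemes at once, which proves Theorem 5. In both, $\rho_0=t_0f_0$, the censored intensity on $I$ is $kf\{1+o(1)\}$, $\|\xi\|=O_p(\sqrt k)$, and

$$\|wf\|\le\int w\,d\mu=\frac{EN_X(\infty)}k\to0,\qquad\int\frac{z^2}{kw(z)}\,d\mu(z)=O(1/m)\quad(m>0).\tag{A.1}$$

The constant $C$ may change from line to line. We use two standard facts.

First, for $p\in\{2,4\}$, an interval $J$ and a deterministic weight $q$,

$$E\sup_t\Big|\int_{J\cap(0,t]}q\,d(N_X-EN_X)\Big|^p\le C\,E\Big(\int_Jq^2\,dN_X\Big)^{p/2},\tag{A.2}$$

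and the same holds for $N$. This follows by symmetrizing and then applying the inequalities of Doob and Khintchine conditionally on the data.

Second, a binomial law with success probability $\pi$ is within total variation distance $\pi$ of the Poisson law with the same mean [3]. On a finite union of windows of vanishing length inside which the intensities are $O(k)$, we may therefore replace $N_X$ and $N_Y$ by independent Poisson processes with the same intensities.

**Proof of Lemma 1.** By rescaling, $\hat\mu$ maximizes

$$\sum_i\log\mu\{X_i\}+\sum_j\log\mu[Y_j,\infty)-k\int z\,d\mu$$

over all nonnegative measures. The derivative with respect to the mass at $t$ is $N_X\{t\}/\hat\mu\{t\}-D(t)$, with $0/0=0$. It is nonpositive, and it vanishes if $\hat\mu\{t\}>0$. This proves the first two assertions. The product rule gives

$$d(\hat fD)=\hat f(t-)\,dD-D\,d\hat\mu=k\hat f\,dt-dN_Y-dN_X,$$

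so $\hat fD=R$. At an uncensored observation with $\hat f>0$, the jump of $\hat\Lambda$ is $\log(1+1/R)$, which lies in $[1/(R+1),1/R]$. At any other atom of $\hat\mu$ we have $R=0$, and we take $\theta=0$. ∎

**Proof of Lemma 2.** (a) Let $\Delta=\|N/k-F\|$. Since $R\ge0$, we have $\hat F\ge F-\Delta$. The function $\hat F-F-\Delta$ is nonpositive at zero and from the largest observation onward. Suppose that it has a positive maximum $2x$ at $t^*$, and let $t'$ be the last point before $t^*$ at which it equals $x$.

On $[t',t^*]$ we have $R\ge kx$, so $\hat\Lambda(t^*)-\hat\Lambda(t')\le N_X(\infty)/(kx)$. Also $\hat f(t^*)\le f(t^*)$. For $s\in[t',t^*]$ it follows that

$$\hat f(s)-f(s)\le\hat f(s)-\hat f(t^*)\le\hat f(s)\,N_X(\infty)/(kx).$$

Integration over $[t',t^*]$ gives $x^2\le N_X(\infty)/k$.

(b) Define $\tilde f$ and $\tilde F$ from $\tilde\mu$. The function $\hat F-\tilde F$ is piecewise linear, vanishes at zero and is eventually constant. If its maximum is positive, then at the first maximizer $t^*$ we have $\hat f\le\tilde f$ and $\hat\mu\{t^*\}>\tilde\mu\{t^*\}$. Since $d\tilde\mu=D\,d\hat\mu/(kw)$, we get $D<kw$ at $t^*$. Hence $k\hat F-N=\hat fD\le kw\tilde f$ there. At the first point of a negative minimum, all these inequalities are reversed. Consequently,

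$$\|\hat F-\tilde F\|\le\|N/k-\tilde F+w\tilde f\|\le\|\xi\|/k+\|\tilde F-F\|+\|w(\tilde f-f)\|.$$

Now $(\tilde F-F)(t)=\int(1\wedge t/z)\,d(\tilde G-G)(z)$, so $\|\tilde F-F\|\le\|\tilde G-G\|$. Finally, $w(t)\le t$ and $t(\tilde f-f)=(\tilde F-F)-(\tilde G-G)$. Thus $\|w(\tilde f-f)\|\le2\|\tilde G-G\|$, and (b) follows. ∎

**Proof of Lemma 3.** Let $\varsigma$ be the sign of $V(t)$. Choose a direction $\iota\in\{-1,1\}$ such that $\iota\varsigma\ell(t)\ge0$. Put $y'=cy/4$ and $L_0=L/(3A)$. If $\varsigma=-1$, then $R\ge0$ forces $y\le m/c$, so that $y'\le m/4$. For either sign, $\kappa=cy'/(m+\varsigma y')$ therefore satisfies

$$0<\kappa\le1,\qquad m\kappa\le y,\qquad A^2c^2y/4\le\kappa kL^2\le A^2cy.\tag{A.3}$$

For $0\le x\le L$, let $U(x)=k\int_0^x\iota\varsigma\,u(t+\iota z)\,dz$. By (2.2),

$$\varsigma V(t+\iota x)\ge3y/4+U(x).\tag{A.4}$$

Suppose that $U\ge-y/4$ on $[0,x]$. Let $Q$ be the left-open, right-closed interval with endpoints $t$ and $t+\iota x$. On $Q$ we have $\varsigma V\ge y/2$, and hence $\varsigma(V+\theta)/\rho\ge y'$. Multiplying (2.3) by $\varsigma$ and integrating over $Q$ gives

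$$(\varsigma m+y')\hat\Lambda(Q)\le\varsigma m\Lambda(Q)+\varepsilon yL.$$

Since $\Lambda(Q)\ge cx$ and $\varepsilon yL=cy'L_0$, we obtain

$$\iota\varsigma\,\ell(t+\iota x)\ge\varsigma\{\Lambda(Q)-\hat\Lambda(Q)\}\ge\frac{y'\Lambda(Q)-\varepsilon yL}{m+\varsigma y'}\ge\kappa(x-L_0).$$

The last quantity has absolute value at most one. Using $u=f(e^\ell-1)$, we deduce that

$$\iota\varsigma\,u(t+\iota x)\ge\kappa\{c(x-L_0)^+/2-2c^{-1}(L_0-x)^+\}.\tag{A.5}$$

This bound holds at all smaller values of $x$ as well. Integrating it and using (A.3) gives

$$U(x)\ge-c^{-1}\kappa kL_0^2\ge-y/9.$$

Since $U$ is continuous, the supposition $U\ge-y/4$ therefore holds on all of $[0,L]$. Integrating (A.5) up to $L$ now yields

$$U(L)\ge-y/9+c\kappa kL^2/16\ge-y/9+9y/4.$$

By (A.4), $\varsigma V(t+\iota L)\ge2y$. ∎

**Proof of Lemma 4.** We repeatedly use the relations

$$kh^3\ge1,\qquad\max(m,\sigma)=kh^2.$$

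*Step 1: a global bound.* Lemma 2(a) and (A.1) give $\|V\|=o_p(k)$. If $m\ge k^{1/3}$, then Lemma 2(b), (A.1) and (A.2) give $\|V\|=O_p(k/\sqrt m)=O_p(\sigma h^{-3/2})$. If $m<k^{1/3}$, then trivially $\|V\|\le2k=2\sigma h^{-2}$. Hence there are numbers $y^*\le\sigma h^{-3}$, with $y^*=o(k)$, such that

$$\Omega_k=\{\|V\|\le y^*,\ \hat f>0\text{ on }I\}$$

has probability tending to one. For the second condition, note that $\hat f>0$ on $I$ as soon as one observation exceeds $\max I$.

*Step 2: the bound on $V$.* Fix $t\in I_0$ and $x\ge1$. For those $j\ge0$ with $y_j=2^jx\sigma\le y^*$, put

$$L_j=A\{(m+y_j)/k\}^{1/2},\qquad d_j=2h+\sum_{i\le j}L_i,\qquad J_j=[t-d_j,t+d_j].$$

There are $O\{\log(1/h)\}$ such indices, and $h\le L_j\le A(h+\sqrt{y_j/k})$. Consequently,

$$d_j\le Ch(2^jx)^{1/2},\qquad d_j\le Ch\log(1/h)+C\sqrt{y^*/k}\to0.$$

In particular, all the $J_j$ lie in $I$ for large $k$.

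The expected numbers of observations and of uncensored observations in $J_j$ are at most $Ckd_j$ and $Ckh^2d_j$. Both bounds are bounded away from zero, so (A.2) gives

$$E(\operatorname{osc}_{J_j}\xi)^4\le C\sigma^42^jx,\qquad E(\operatorname{osc}_{J_j}\zeta)^4\le C(\sigma h)^42^jx.$$

By Markov's inequality, the event

$$B_j=\{\operatorname{osc}_{J_j}\xi\le y_j/4,\ \operatorname{osc}_{J_j}\zeta\le\varepsilon y_jL_j\}$$

fails with probability at most $C(2^jx)^{-3}$.

Suppose that $\Omega_k$ and all the $B_j$ occur, and that $|V|>x\sigma$ somewhere in $J=[t-2h,t+2h]$. Applying Lemma 3 with $y=y_0,y_1,\dots$ in turn produces a point where $|V|>y^*$, which is impossible. Thus

$$P\Big(\Omega_k,\ \sup_J|V|>x\sigma\Big)\le Cx^{-3}.\tag{A.6}$$

*Step 3: the bound on $u$.* Let

$$\Theta=\sigma+\sup_J|V|+\operatorname{osc}_J\xi+h^{-1}\operatorname{osc}_J\zeta.$$

By (A.2) and (A.6), $E[1_{\Omega_k}\Theta^2]\le C\sigma^2$. Since $\sigma/(kh)=r$, it suffices to show that $|u|\le C\Theta/(kh)$ on $[t-h,t+h]$. By (2.2), the average of $u$ over any subinterval of $J$ of length $h$ is at most $2\Theta/(kh)$ in absolute value.

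Suppose first that $\Theta\ge ckh^2/4$. Since $\hat f$ is monotone and $f$ is Lipschitz, on $[t-h,t+h]$ we have

$$|u|\le2\Theta/(kh)+Ch\le C\Theta/(kh).$$

Suppose next that $\Theta<ckh^2/4$. Then $\sigma<kh^2$, so $m=kh^2$. On $J$ we have $|V+\theta|/\rho\le2\Theta/c\le m/2$. The first form of (2.3) gives $\hat\Lambda(J)\le Ch$. The second form then gives

$$\operatorname{osc}_J\ell\le Ch\Theta/m=C\Theta/(kh).$$

Here $\Theta/(kh)\le h\to0$. Combining this with the bound on the averages of $u=f(e^\ell-1)$ shows that $|\ell|$ and $|u|$ are at most $C\Theta/(kh)$ on $J$. ∎

**Proof of Theorems 1 and 2.**

*Step 1: uniqueness in (3.2).* Let $(\mathsf R_i,\mathsf M_i)$, $i=1,2$, be tight solutions with the same $(W,\Pi)$. Their difference $\Delta=\mathsf R_1-\mathsf R_2$ has right derivative $\Delta'=\mathsf M_2-\mathsf M_1$.

The measure $\Delta\,d\Delta'$ is nonnegative. Indeed, at a point of $\Pi$ its mass is $(\mathsf R_1-\mathsf R_2)(1/\mathsf R_2-1/\mathsf R_1)\ge0$. Away from these points it equals $\mathsf R_1\,d\mathsf M_2+\mathsf R_2\,d\mathsf M_1$. Hence

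$$d(\Delta\Delta')=\Delta'^2\,dz+\Delta\,d\Delta'\ge0,$$

and $\Delta^2$ is convex.

By tightness and Fatou's lemma, $\Delta^2$ almost surely has a finite lower limit at both $-\infty$ and $+\infty$. It is therefore constant. It follows that $\mathsf M_1=\mathsf M_2$ and $\Delta\,d\mathsf M_1=0$. If $\mathsf M_1$ were constant, then $\mathsf R_1(z)$ would tend to infinity, which has probability zero by tightness. Hence $\Delta=0$.

We finish with the Yamada–Watanabe argument. Any two tight solutions can be coupled to be conditionally independent given $(W,\Pi)$, and they must then coincide. Their common conditional law is thus a point mass. This gives measurability and uniqueness in law.

*Step 2: existence and convergence.* Suppose that $\nu_k\to\nu<\infty$. Put $a=s_k/g_0=(kf_0\lambda_0^2)^{-1/3}$. Then $a\asymp h\asymp r$ and $\lambda_0a=(kf_0a)^{-1/2}$. Define

$$\mathsf R_k(z)=\lambda_0a\,R(t_0+az),\qquad \mathsf M_k(z)=\frac{\hat\Lambda(t_0+az)-\Lambda(t_0)}{\lambda_0a},\qquad W_k(z)=\lambda_0a\{\xi(t_0+az)-\xi(t_0)\}.$$

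Let $\Pi_k$ be the point process of the $(X_i-t_0)/a$. Its intensity $am\rho\lambda$ tends to $\nu$ locally uniformly. By the Poisson approximation, $(W_k,\Pi_k)\leadsto(W,\Pi)$.

Uniformly on compact sets,

$$\frac{\ell(t_0+az)}{\lambda_0a}=z-\mathsf M_k(z)+o(1),\qquad\mathsf R_k(z)=\nu+\lambda_0aV(t_0+az)+o(1).$$

Lemma 4 shows that $\mathsf R_k$ and $\mathsf M_k$ are bounded in probability on compact sets. It also bounds $\limsup_kE[1_{\Omega_k}\mathsf R_k(z)^2]$ by a constant that does not depend on $z$. Equation (2.2) and Lemma 1 become

$$\mathsf R_k(z)=\mathsf R_k(0)+\int_0^z\{x-\mathsf M_k(x)\}\,dx-W_k(z)+o_p(1),\qquad(\mathsf R_k+\lambda_0a\theta)\,d\mathsf M_k=d\Pi_k.$$

By the first equation, $\mathsf R_k$ is asymptotically tight for locally uniform convergence, with continuous limits. By Helly's theorem, $\mathsf M_k$ is tight for convergence at continuity points. Both equations pass to the limit under these modes of convergence. Every joint subsequential limit is therefore a tight solution of (3.2).

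Taking $m=\lfloor\nu/s_k\rfloor$ under multiplicative censoring proves existence for each $\nu$. By Step 1, the whole sequence converges in law.

*Step 3: properties of the solution, and Theorem 2(a).* For fixed $x$, the pair $(\mathsf R(x+\cdot),\mathsf M(x+\cdot)-x)$ is a tight solution for the shifted noise. Uniqueness gives stationarity. Since $\mathsf M$ has only countably many jumps, it is then almost surely continuous at each fixed point. Similarly, $(\mathsf R(-\cdot),-\mathsf M(-\cdot))$, made right-continuous, is a tight solution for the reflected noise. This gives symmetry.

It follows that $\mathsf M_k(0)\leadsto\mathsf M(0)$, which has law $H_\nu$. By (3.1),

$$\hat G(t_0)-G(t_0)=s_k\mathsf M_k(0)+o_p(s_k).$$

This proves Theorem 2(a).

If $\mathsf R(z)=0$, then (3.2) gives $W(z+x)-W(z)\le O(x)$ as $x\downarrow0$. For fixed $z$ this has probability zero. Thus $\{\mathsf R=0\}$ is almost surely Lebesgue null, and $d\mathsf M$ is singular. Hence $\mathsf L_\nu'=1$ almost everywhere, so every level set of $\mathsf L_\nu$ is Lebesgue null. By stationarity and Fubini's theorem, $H_\nu$ has no atoms.

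For $\nu=0$, the least concave majorant of $W(z)-z^2/2$ provides a solution. Its gap is stationary, so the solution is tight. By the switch relation [5], its slope at zero is distributed as $\arg\max_z\{W(z)-z^2/2\}$. Brownian scaling gives Theorem 1(b).

*Step 4: the Gaussian regime.* Suppose that $\nu_k\to\infty$. Then $h_*\asymp h$, $mh\to\infty$ and $r=o(h)$. Put $q=(kf_0h_*)^{1/2}$, and note that

$$q^2\lambda_0h_*=m\rho_0.\tag{A.7}$$

With $t=t_0+h_*z$, define

$$\mathsf U_k(z)=q\ell(t),\qquad\mathsf V_k(z)=\frac{V(t)}q,\qquad W_k(z)=\frac{\xi(t)-\xi(t_0)}q,\qquad B_k(z)=\frac{q\{\zeta(t)-\zeta(t_0)\}}m.$$

The uncensored observations contribute only $O(m/k)$ to the variance of $W_k$. By the Poisson approximation and (A.7), $(W_k,B_k)$ converges to a pair $(W,B)$ of independent standard Brownian motions.

By Lemma 4, $\mathsf U_k$ and $\mathsf V_k$ are bounded in probability on compact sets. Equation (2.2) gives, locally uniformly,

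$$\mathsf V_k(z)=\mathsf V_k(0)+\int_0^z\mathsf U_k(x)\,dx-W_k(z)+o_p(1).$$

In particular, $\mathsf V_k$ is asymptotically equicontinuous. Since $r=o(h)$, the monotone function $\{\hat\Lambda(t_0+h_*z)-\hat\Lambda(t_0)\}/(\lambda_0h_*)$ converges to $z$ locally uniformly in probability. Hence (2.3) and (A.7) give

$$\mathsf U_k(z)=\mathsf U_k(0)+\int_0^z\mathsf V_k(x)\,dx-B_k(z)+o_p(1).$$

The pair $(\mathsf U_k,\mathsf V_k)$ is thus asymptotically tight. Every subsequential limit satisfies

$$d\mathsf V=\mathsf U\,dz-dW,\qquad d\mathsf U=\mathsf V\,dz-dB.\tag{A.8}$$

By Lemma 4, its second moments are bounded in $z$. Solve for $\mathsf U+\mathsf V$ backward from $T$ and for $\mathsf U-\mathsf V$ forward from $-T$. The boundary terms vanish in probability as $T\to\infty$, leaving

$$(\mathsf U+\mathsf V)(z)=\int_z^\infty e^{z-x}\,d(W+B)(x),\qquad(\mathsf U-\mathsf V)(z)=\int_{-\infty}^ze^{x-z}\,d(W-B)(x).\tag{A.9}$$

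These are independent centered Gaussian processes, each with covariance $e^{-|z-z'|}$. Therefore $\mathsf U$ has covariance $e^{-|z-z'|}/2$. Since $t_0f_0/q=\sqrt2\,\gamma_k$, Theorem 2(b) follows from (3.1).

*Step 5: dependence on $\nu$.* Let $\nu^{(j)}\to\nu\in[0,\infty]$. By Theorem 2(a), we can choose sample sizes $k_j\to\infty$ and $m_j\le k_j/j$, with $|m_js_{k_j}-\nu^{(j)}|\le1/j$, such that the laws of

$$(1+\nu^{(j)})^{1/4}\{\hat G(t_0)-G(t_0)\}/s_{k_j}\quad\text{and}\quad(1+\nu^{(j)})^{1/4}\mathsf L_{\nu^{(j)}}(0)$$

are within Lévy distance $1/j$. Applying Theorem 2(a) or 2(b) along this sequence proves Theorem 1(c).

Finally, every subsequence has a further subsequence along which $\nu_k$ converges in $[0,\infty]$. Along it, the two distributions in Theorem 2(c), suitably rescaled, have the same continuous limit. Pólya's theorem gives Theorem 2(c). ∎

**Proof of Corollary 1.** By Lemma 4, $\hat s/s_k\to1$ in probability. Pass to a subsequence along which $\nu_k\to\nu\in[0,\infty]$, and use Theorem 1(c). If $\nu<\infty$, then $H_{m\hat s}\to H_\nu$ uniformly, in probability. If $\nu=\infty$, then $x\mapsto H_{m\hat s}(x\gamma_k/\hat s)$ converges in the same sense to the standard normal distribution function. The result follows from Theorem 2. ∎

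**Proof of Theorem 3.** Let $\psi(t)=\frac{d}{dt}\{tK_b(t_0-t)\}$. On its support,

$$\psi(t)=-t_0b^{-2}K'\{(t_0-t)/b\}+O(b^{-1}),$$

and its total variation is $O(b^{-2})$. Integration by parts gives

$$\hat g(t_0)-\bar g(t_0)=\int u\psi\,dt.\tag{A.10}$$

By passing to subsequences, it suffices to consider three cases.

*Case 1: $b/h\to\infty$.* By (2.2), the right side of (A.10) equals $k^{-1}\int\psi\,d\xi-k^{-1}\int V\,d\psi$. By Lemma 4, the second term is

$$O_p\{\sigma/(kb^2)\}=O_p\{(h/b)^{1/2}(kb^3)^{-1/2}\}=o_p(\tau_k).$$

The first term is a sum of independent centered variables, each of order $1/(kb^2)=o(\tau_k)$. Its variance is asymptotic to $t_0^2f_0\int K'^2/(kb^3)$. Lindeberg's theorem and (4.1) apply.

In the remaining cases $b=O(h)$. Then (B1) forces $kh^3\to\infty$, so that $\nu_k\to\infty$ and $h\asymp h_*$.

*Case 2: $b/h_*\to\beta\in(0,\infty)$.* By (A.10) and Step 4 above, $(kh_*^3)^{1/2}\{\hat g(t_0)-\bar g(t_0)\}$ converges in law to

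$$-t_0f_0^{1/2}\beta^{-2}\int\mathsf U(z)K'(-z/\beta)\,dz.$$

The covariance $e^{-|z|}/2$ has Fourier transform $(1+\omega^2)^{-1}$. This centered normal variable therefore has variance

$$\frac{t_0^2f_0}{2\pi}\int\frac{\omega^2|K^\star(\beta\omega)|^2}{1+\omega^2}\,d\omega=\lim_kkh_*^3\tau_k^2.$$

*Case 3: $b/h\to0$.* Now $kb^3=o(mb)$, so $mb\to\infty$. By Lemmas 1 and 4, uniformly on $[t_0-b,t_0+b]$,

$$\frac{d\tilde G}{d\hat G}=\frac D{kw}=\Big(1+\frac V{m\rho}\Big)e^{-\ell}=1+O_p\{(mh)^{-1/2}\}.$$

Since $\int|K_b(t_0-t)|\,d\tilde G(t)=O_p(1)$, we obtain

$$\hat g(t_0)=\int K_b(t_0-t)\,d\tilde G(t)+o_p\{(mb)^{-1/2}\}.$$

The integral is a sum of independent terms of order $1/(mb)$. Its mean is $\bar g(t_0)$, and its variance is asymptotic to $g_0\int K^2/(mb)$. Again Lindeberg's theorem and (4.1) apply. ∎

**Proof of Theorem 4.** Let $\phi$ be smooth and compactly supported, with $\int\phi=0$. For a width $b\to0$ and an amplitude $\beta=O(b)$, set

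$$f_\alpha(t)=f(t)+\alpha\beta f_0\,\phi\{(t-t_0)/b\},\qquad G_\alpha=F_\alpha-tf_\alpha.$$

Then $G_\alpha=G$ outside a window of length $O(b)$, and

$$g_\alpha(t)-g(t)=-\alpha\beta f_0\,t\,b^{-1}\phi'\{(t-t_0)/b\},\qquad G_\alpha(t_0)-G(t_0)=-\alpha\beta\{t_0f_0\phi(0)+O(b)\}.$$

Thus $G_\alpha\in\mathcal G_\eta$ when $|\alpha|\beta/b$ is small enough.

The density of each observation is affine in $\alpha$, with score $O(\beta/b)$. Adding the contributions of censored and uncensored observations, we find that the total Fisher information at $\alpha=0$ is

$$\mathcal I_k\sim\beta^2kf_0b\Big\{\int\phi^2+(h_*/b)^2\int\phi'^2\Big\}.$$

The chi-square divergence of the joint law at $\alpha$ from that at $0$ is at most $\exp(\alpha^2\mathcal I_k)-1$.

For (a), take $b=h$, $\beta=r$ and $\phi(0)\ne0$. For (c), take $b=\min(m^{-1/5},k^{-1/7})$, $\beta=b^3$ and $\phi'(0)\ne0$, and note that $g_\alpha''-g''=O(\alpha)$. In both cases $\mathcal I_k$ is bounded. For a small fixed $\alpha$, the two joint laws are within total variation distance $1/2$, while the targets differ by a positive multiple of the stated rate. Le Cam's two-point inequality gives (a) and (c).

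For (b), take $b=h_*$ and $\beta=(kf_0h_*)^{-1/2}$, so that $\beta/b\to0$. The scores tend to zero uniformly. The family is therefore locally asymptotically normal with information $\int(\phi^2+\phi'^2)$. Moreover,

$$\{G_\alpha(t_0)-G(t_0)\}/\gamma_k\to-\sqrt2\,\alpha\phi(0).$$

The local asymptotic minimax theorem [14, Theorem 3.11.5] bounds the risk from below by that of a centered normal error with variance

$$2\phi(0)^2\Big/\int(\phi^2+\phi'^2).$$

The admissible functions $\phi$ are dense in the Sobolev space $H^1(\mathbb R)$. Indeed, the integral of a test function can be removed by subtracting a multiple of $j^{-1}\phi_1(\cdot/j)$, where $\int\phi_1=1$, and this correction tends to zero in $H^1$. Letting $\phi$ approach $e^{-|z|}$ makes the variance tend to one. This proves the lower bound.

For the upper bound, observe that $c$, $y^*$ and the constants in Lemma 4 can be chosen uniformly over $\mathcal G_{1/2}$. Beyond this, Step 4 uses only that $f$, $\lambda$ and $\rho$ tend to $f_0$, $\lambda_0$ and $\rho_0$ uniformly on shrinking windows around $t_0$. This remains true for any sequence $G_k\in\mathcal G_{\eta_k}$ with $\eta_k\to0$. Hence $\{\hat G(t_0)-G_k(t_0)\}/\gamma_k\leadsto N(0,1)$ under every such sequence, which gives the last assertion of (b). ∎

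**Proof of Theorem 6.** There are no censored observations in $(0,\delta]$, so $D(t)=kt$ there. Consequently,

$$\hat\mu=\tilde\mu\ \text{ on }(0,\delta],\qquad V(\delta)=k\delta\,u(\delta)=t_0m\,u(\delta).\tag{A.11}$$

We repeat the preceding arguments on $I=[\delta,t_1]$, decreasing $t_1$ if necessary and intersecting every window with $I$. The constant $c$ can be chosen independently of $\delta$.

The only new possibility in Lemma 3 is that $\iota=-1$ and the argument reaches $\delta$ at some $x\le L$. In that case (A.4) gives $\varsigma V(\delta)\ge y/2$. On the other hand, (A.3), (A.5) and (A.11) give

$$\varsigma V(\delta)\le Cm\kappa L\le CyL.$$

This is a contradiction, because the lengths $L_j$ used in Lemma 4 tend to zero uniformly.

Thus (A.6) holds for all $t\in[\delta,t_1/2]$, and the moment bound for $u$ holds when also $t\ge\delta+2h$. On the window adjacent to $\delta$ we have $\Theta=O_p(\sigma)=o_p(kh^2)$. With probability tending to one, the second case of Step 3 in the proof of Lemma 4 applies there and gives $\sup|\ell|=O_p(r)$.

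We can now carry out Step 4 of the proof of Theorems 1 and 2 with $t=\delta+h_\circ z$, $z\ge0$, where

$$h_\circ=\{\delta/\lambda(0)\}^{1/2},\qquad q=\{kf(0)h_\circ\}^{1/2}.$$

Every limit solves (A.8) on the half-line and is bounded in probability as $z\to\infty$. By (A.11), $V(\delta)/q=O_p(mr/\sigma)=O_p(h)$, so $\mathsf V(0)=0$. The first formula in (A.9) then gives

$$q\,\ell(\delta)\leadsto\int_0^\infty e^{-x}\,d(W+B)(x)\sim N(0,1).$$

The noises here and at $t_0$ come from disjoint windows. This limit is therefore independent of the limit of

$$(kf_0h_*)^{1/2}\ell(t_0)\leadsto N(0,1/2),\qquad h_*=\{\delta/\lambda(t_0)\}^{1/2}.$$

It remains to replace $\ell(\delta)$ by $\ell(0)$. By (A.11), $u(0)-u(\delta)=(\tilde\mu-\mu)(0,\delta]$. The interval $(0,1/k]$ has $\mu$-mass $O(1/k)$, and it contains no observation with probability tending to one. The contribution of $(1/k,\delta]$ has mean zero and variance at most

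$$\int_{1/k}^\delta\frac{d\mu(t)}{kt}=O\Big(\frac{\log k}k\Big)=o(r^2),$$

since $r^2\asymp k^{-1}\delta^{-1/2}$ and $\delta\log^2k\to0$. Hence $\ell(0)=\ell(\delta)+o_p(r)$.

Finally, $\hat S_U(t_0)=S_U(t_0)\exp\{\ell(t_0)-\ell(0)\}$. The delta method, with $f(0)=1/\mu_U$ and $f_0=S_U(t_0)/\mu_U$, gives the stated variance. ∎

## References

[1] Asgharian, M., Carone, M. and Fakoor, V. (2012). Large-sample study of the kernel density estimators under multiplicative censoring. *Ann. Statist.* **40** 159–187.

[2] Asgharian, M. and Wolfson, D. B. (2005). Asymptotic behavior of the unconditional NPMLE of the length-biased survivor function from right censored prevalent cohort data. *Ann. Statist.* **33** 2109–2131.

[3] Barbour, A. D. and Hall, P. (1984). On the rate of Poisson convergence. *Math. Proc. Cambridge Philos. Soc.* **95** 473–480.

[4] Bickel, P. J. and Ritov, Y. (1994). Efficient estimation using both direct and indirect observations. *Theory Probab. Appl.* **38** 194–213.

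[5] Groeneboom, P. (1985). Estimating a monotone density. In *Proceedings of the Berkeley Conference in Honor of Jerzy Neyman and Jack Kiefer* **II** 539–555. Wadsworth.

[6] Keiding, N., Kvist, K., Hartvig, H., Tvede, M. and Juul, S. (2002). Estimating time to pregnancy from current durations in a cross-sectional sample. *Biostatistics* **3** 565–578.

[7] Kieffer, D. and Rohde, A. (2025). The weak-feature-impact phase transition of the NPMLE in monotone binary regression. arXiv:2504.09564.

[8] Marshall, A. W. (1970). Discussion of Barlow and van Zwet's paper. In *Nonparametric Techniques in Statistical Inference* 174–176. Cambridge Univ. Press.

[9] Poláčik, P., Quittner, P. and Souplet, P. (2007). Singularity and decay estimates in superlinear problems via Liouville-type theorems, I. *Duke Math. J.* **139** 555–579.

[10] Prakasa Rao, B. L. S. (1969). Estimation of a unimodal density. *Sankhyā A* **31** 23–36.

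[11] Tang, R., Banerjee, M. and Kosorok, M. R. (2012). Likelihood based inference for current status data on a grid: A boundary phenomenon and an adaptive inference procedure. *Ann. Statist.* **40** 45–72.

[12] van der Vaart, A. W. (1994). Maximum likelihood estimation with partially censored data. *Ann. Statist.* **22** 1896–1916.

[13] van der Vaart, A. W. and van der Laan, M. J. (2003). Smooth estimation of a monotone density. *Statistics* **37** 189–203.

[14] van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes.* Springer.

[15] Vardi, Y. (1989). Multiplicative censoring, renewal processes, deconvolution and decreasing density: Nonparametric estimation. *Biometrika* **76** 751–761.

[16] Vardi, Y. and Zhang, C.-H. (1992). Large sample study of empirical distributions in a random-multiplicative censoring model. *Ann. Statist.* **20** 1022–1039.

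[17] Woodroofe, M. and Sun, J. (1993). A penalized maximum likelihood estimate of $f(0+)$ when $f$ is non-increasing. *Statist. Sinica* **3** 501–515.
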